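# On the asymptotic behavior of Chebyshev polynomials for domains with corners and cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_n$ be the $n$th Chebyshev polynomial of a piecewise analytic Jordan curve $L$ with positive exterior angles $\lambda_k\pi$, and let $W_n=\|T_n\|_L/\operatorname{cap}(L)^n$. When $L$ has no cusps, we prove that $n(W_n-1)\to\sum_k\kappa(\lambda_k)$, where $\kappa$ is a universal function vanishing only at $\lambda=1$. At each corner, $T_n$ has a scaling limit that depends on the angle alone and is the unique solution of an extremal problem for entire functions. These limits give a strong asymptotic formula for $T_n$ that is uniform on the closed exterior of $L$, corners included. When $L$ has outward cusps, $W_n-1$ decays like a fractional power of $n$, and we find both the exponent and the constant explicitly.

## 1. Introduction

Let $L$ be a Jordan curve with interior $G$ and exterior $\Omega\ni\infty$, and put $K=\overline G$. Let $\psi$ be the conformal map of $\Delta=\{|\zeta|>1\}$ onto $\Omega$ with $\psi(\infty)=\infty$ and $\psi'(\infty)=\operatorname{cap}(L)>0$. Its inverse is denoted by $\phi$. The $n$th Faber polynomial $F_n$ is the polynomial part of $\phi^n$. The $n$th Chebyshev polynomial $T_n$ is the monic polynomial of degree $n$ with the least supremum norm $\|\cdot\|$ on $L$. The numbers
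$$W_n=\|T_n\|/\operatorname{cap}(L)^n\ge 1$$
are the Widom factors of $L$.

We study $T_n$ and $W_n$ under the following assumptions.

**A.1:** There are distinct points $\omega_k=e^{i\Theta_k}$, $1\le k\le m$, with $m\ge1$, such that $\psi$ continues analytically, with $\psi'\ne0$, across every other point of the unit circle. Put $z_k=\psi(\omega_k)$. For some $\delta>0$, each function $\Psi_k(s)=\psi(\omega_ke^s)-z_k$ continues analytically to $\{0<|s|<\delta,\ |\arg s|<\pi/2+\delta\}$, where
$$\Psi_k(s)=c_ks^{\lambda_k}\bigl(1+O(|s|^\delta)\bigr),\qquad c_k\neq0,\quad 0<\lambda_k\le2 .$$

We call $z_k$ a corner. Its exterior angle is $\lambda_k\pi$, and when $\lambda_k=2$ we also call it a cusp.

**A.2:** For every cusp $z_k$ there are $a_k>0$ and $p_k>1$ with the following property. As $z\to z_k$ along either of the two arcs meeting at $z_k$, the distance from $z$ to the other arc is $a_k|z-z_k|^{p_k}(1+o(1))$.

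Every piecewise analytic Jordan curve with positive exterior angles satisfies A.1, by Lehman's expansion [6]. It also satisfies A.2, because distinct analytic arcs have finite order of contact. The hypocycloids, for which $p_k=3/2$, satisfy both assumptions as well.

For smooth curves, the usual way to study $T_n$ is to compare it with $F_n$. In this way Faber [4] obtained $W_n\to1$ for analytic curves, and Suetin [12] for curves of class $C^{1+\alpha}$. Widom [14] developed the theory for systems of smooth curves; see [3] for a survey and [2] for analytic arcs.

When corners are present, the Faber polynomials are well understood. Miña-Díaz [7] found their asymptotics inside, on and outside a piecewise analytic curve. Starovoitov [11] showed that their scaling limit at a corner is a Mittag-Leffler function. However, $\|F_n\|$ no longer tends to $1$, so these results do not describe $T_n$.

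Totik and Varga [13] proved bounds for $W_n$ on piecewise smooth sets. After numerical work by Hübner and Rubin [5], Miña-Díaz, Rubin and Wennman [8] proved that $W_n\to1$ for all piecewise Dini-smooth Jordan curves. This determines the leading behavior of $T_n$ on closed subsets of $\Omega$. It gives neither the rate at which $W_n\to1$ nor the pointwise behavior of $T_n$ on $L$. For real sets, scaling limits at an endpoint were recently obtained by Buchecker and Eichinger [1].

Here we determine the rate and the pointwise behavior. The main difficulty is that $T_n$ has no integral representation and no alternation property. We overcome it by showing that the extremal problem splits, to order $1/n$, into independent problems at the corners.

Several of our tools have earlier sources. Damping $\phi^n$ near the corners by an analytic factor is the idea behind [8]. Correcting a non-analytic extension by a Cauchy integral is Dyn'kin's method, and localized polynomial kernels go back to Dzyadyk. Limit problems for entire functions originate with Bernstein. The averaging in Lemma 5.6 is modeled on Visser's inequality for the extreme coefficients of a polynomial.

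Section 2 states the asymptotic results, and Section 3 gives consequences for the zeros and two examples. Section 4 collects the properties of $\psi$ that we need. Sections 5 and 6 contain the proofs.

## 2. Asymptotic behavior of $T_n(z)$

For $0<\lambda<2$, let $\Omega_\lambda=\{x\neq0:|\arg x|<\lambda\pi/2\}$ and $K_\lambda=\mathbb C\setminus\Omega_\lambda$. Let $g_\lambda(x)=\operatorname{Re}x^{1/\lambda}$ on $\Omega_\lambda$ and $g_\lambda=0$ on $K_\lambda$. Denote by $\mathcal E_\lambda$ the class of entire functions $E$ with $|E|\le e^{g_\lambda}$ on $\mathbb C$. For $E\in\mathcal E_\lambda$ put
$$A_E(w)=e^{-w}E(w^\lambda)\quad(\operatorname{Re}w\ge0),\qquad J(E)=\frac1{2\pi}\int_{-\infty}^\infty\bigl(1-\operatorname{Re}A_E(iy)\bigr)\,dy .$$
Since $|A_E|\le1$, the integrand is nonnegative. Define
$$\kappa(\lambda)=\inf\{J(E):E\in\mathcal E_\lambda\}.$$

**Theorem 2.1.** *For every $0<\lambda<2$, the number $\kappa(\lambda)$ is finite and is attained by exactly one function $E_\lambda\in\mathcal E_\lambda$. We have $\kappa(1)=0$ and $E_1(x)=e^x$, while $\kappa(\lambda)>0$ for $\lambda\ne1$.*

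**Theorem 2.2.** *If $L$ satisfies A.1 and has no cusps, then*
$$W_n=1+\frac1n\sum_{k=1}^m\kappa(\lambda_k)+o\Bigl(\frac1n\Bigr).$$

Write $\mathcal A_\lambda=A_{E_\lambda}$ and $\widehat T_n=T_n/\operatorname{cap}(L)^n$.

**Theorem 2.3.** *Suppose that $L$ satisfies A.1 and has no cusps. Then the following hold as $n\to\infty$.*

(a) *For each $k$, locally uniformly for $x\in\mathbb C$,*
$$\omega_k^{-n}\,\widehat T_n\bigl(z_k+c_kn^{-\lambda_k}x\bigr)\to E_{\lambda_k}(x).$$

(b) *Uniformly for $z\in\overline\Omega$,*
$$\widehat T_n(z)=\phi(z)^n\Bigl[\,\prod_{k=1}^m\mathcal A_{\lambda_k}\Bigl(n\Bigl(1-\frac{\omega_k}{\phi(z)}\Bigr)\Bigr)+o(1)\Bigr].$$

(c) *Uniformly on closed subsets of $\Omega$,*
$$\widehat T_n(z)=\phi(z)^n\Bigl[1-\frac2n\sum_{k=1}^m\frac{\kappa(\lambda_k)\,\omega_k}{\phi(z)-\omega_k}+o\Bigl(\frac1n\Bigr)\Bigr].$$

(d) *Locally uniformly in $G$, $\widehat T_n(z)=o(1/n)$.*

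Part (d) shows how far $\widehat T_n$ can be from $F_n$. If $L$ is piecewise analytic and $\lambda=\min_k\lambda_k<1$, then $F_n$ has exact order $n^{-\lambda}$ on closed disks in $G$ [7].

A cusp contributes more than a corner, and its contribution can be computed. For a cusp $z_k$, put
$$q_k=2p_k-1,\qquad b_k=\tfrac12a_k|c_k|^{p_k-1}.$$
For $q>1$, put
$$I(q)=\frac1\pi\int_0^\infty\log\bigl(1+e^{-y^q}\bigr)\,dy=\frac{\Gamma(1+1/q)}{\pi}\sum_{j=1}^\infty\frac{(-1)^{j-1}}{j^{1+1/q}} .$$

**Theorem 2.4.** *If $L$ satisfies A.1 and A.2 and has at least one cusp, then*
$$\log W_n=(1+o(1))\sum_{k:\ \lambda_k=2}\frac{I(q_k)}{(b_kn)^{1/q_k}} .$$

**Remark 2.5.** We do not obtain a closed formula for $\kappa$ or the exact order of $T_n$ in $G$. As in [7], exterior angles equal to zero are not treated.

## 3. The zeros of $T_n(z)$ and two examples

Saff and Totik [10] proved that the zeros of the $T_n$ stay away from $L$ only when $L$ is analytic. Theorem 2.3 shows that every corner with $\lambda_k\ne1$ attracts zeros for every large $n$, and it gives the scale on which this happens.

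**Corollary 3.1.** *Suppose that $L$ satisfies A.1 and has no cusps.*

(a) *Under the map $z\mapsto n^{\lambda_k}(z-z_k)/c_k$, the zeros of $T_n$ converge locally, with multiplicities, to those of $E_{\lambda_k}$. If $\lambda_k\ne1$, then $E_{\lambda_k}$ has infinitely many zeros.*

(b) *There is an $X$ such that, for large $n$, all zeros of $T_n$ in $\overline\Omega$ lie in the disks $|z-z_k|\le Xn^{-\lambda_k}$. Their number is bounded independently of $n$.*

(c) *If $\Gamma\subset L$ is compact and contains no corner, then $n\operatorname{dist}(\Gamma,\{T_n=0\})\to\infty$.*

We make no claim about the global limiting distribution of the zeros.

As a first example, take the hypocycloid with $m\ge3$ cusps, for which $\psi(\zeta)=\zeta+\zeta^{1-m}/(m-1)$. Here
$$\psi(e^s)-\psi(1)=\tfrac m2s^2-\tfrac{m(m-2)}6s^3+O(s^4),$$
so $q_k=2$ and $b_k=(m-2)/3$. Theorem 2.4 gives
$$\lim_{n\to\infty}\sqrt n\,\log W_n=m\,I(2)\sqrt{\frac3{m-2}},\qquad I(2)=0.21584\ldots$$
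The table compares this limit with the values of $W_{120}$ computed in [5].

| $m$ | 3 | 4 | 5 | 6 |
|---|---|---|---|---|
| limit | 1.1216 | 1.0574 | 1.0792 | 1.1216 |
| $\sqrt{120}\,\log W_{120}$ | 1.1211 | 1.0602 | 1.0849 | 1.1303 |

As a second example, for the regular $m$-gon Theorem 2.2 gives $n\log W_n\to m\,\kappa(1+2/m)$. For $n=50,90,120$, the data of [5] give $n\log W_n=1.3361,\ 1.3362,\ 1.3362$ for the triangle and $1.2100,\ 1.2093,\ 1.2092$ for the square. No numerical value is used in the proofs.

## 4. Behavior of $\psi$ near $\omega_k$

Below, $c$ and $C$ are positive constants independent of $n$ and of the parameter $R$ introduced later. In $O$ and $o$ terms as $n\to\infty$, $R$ is held fixed. Let $g=\log|\phi|$ on $\Omega$ and $g=0$ on $K$. Let $\tau(\theta)$ be the distance from $\theta$ to $\{\Theta_1,\dots,\Theta_m\}+2\pi\mathbb Z$.

We use the rescaled variables
$$x_k(z)=n^{\lambda_k}(z-z_k)/c_k .$$
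For $z=\psi(e^{i\theta})\in L$ we also put
$$t_k=n\operatorname{dist}(\theta,\Theta_k+2\pi\mathbb Z),\qquad t=\min_kt_k=n\tau(\theta).$$

By Cauchy's estimates, the expansion in A.1 may be differentiated in any smaller sector. There $(\Psi_k/c_k)^{1/\lambda_k}$ is univalent near $0$, with derivative tending to $1$. Hence $L$ is piecewise $C^{1+\alpha}$ for some $\alpha>0$, and
$$c\,t_k^{\lambda_k}\le|x_k(z)|\le C\,t_k^{\lambda_k},\qquad z\in L. \tag{4.1}$$

The Faber polynomials of a piecewise Dini-smooth Jordan curve, cusps allowed, are uniformly bounded on the curve [8, Theorem 2]. Put $V_0=\sup_j\|F_j\|$. The maximum principle gives
$$|F_j|\le V_0e^{jg}\ \text{ on }\mathbb C,\qquad |F_j-\phi^j|\le V_0+1\ \text{ on }\overline\Omega. \tag{4.2}$$

Fix a small $\varepsilon>0$, and define
$$\Delta_\varepsilon=\{e^{u+i\theta}:u>-\varepsilon\tau(\theta)\},\qquad Z=\{e^{u+i\theta}:-\varepsilon\tau(\theta)\le u\le-\varepsilon\tau(\theta)/2\}.$$
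The map $\psi$ is analytic and locally univalent on $\overline{\Delta_\varepsilon}\setminus\{\omega_1,\dots,\omega_m\}$, with bounded valence. If there are no cusps, it is univalent on $\Delta_\varepsilon$ and maps $\Delta_\varepsilon\setminus\overline\Delta$ into $G$.

Let $\xi=z_k+\Psi_k(s)$ with $s$ small, where either $s>0$ or $\omega_ke^s\in Z$. The direction of $\xi-z_k$ stays away from the half-tangents to $L$ at $z_k$. Therefore
$$|z-\xi|\ge c\,(|z-z_k|+|\xi-z_k|),\qquad z\in L. \tag{4.3}$$
If $s>0$, this holds for all $z\in K$. If $\omega_ke^s\in Z$ and $\lambda_k<2$, then $\xi\in K$.

Define the cutoff
$$\chi(e^{u+i\theta})=\min\Bigl\{1,\max\Bigl\{0,\ 2+\frac{2u}{\varepsilon\tau(\theta)}\Bigr\}\Bigr\}.$$
It equals $1$ on $\Delta$ and vanishes off $\Delta_\varepsilon$. Its gradient is supported in $Z$ and bounded by $C/\tau$.

For a function $\Phi$ on $\Delta_\varepsilon$, put $\psi_*\Phi(z)=\sum_{\psi(\zeta)=z}\Phi(\zeta)$. If $D$ is bounded and analytic on $\Delta_\varepsilon\cup\{\infty\}$, set
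$$U_D=\psi_*(\chi\,\zeta^nD).$$
This function is locally bounded, locally Lipschitz away from the corners, and equal to $\phi^nD(\phi)$ near $\infty$. In the sense of distributions on $\mathbb C$,
$$\bar\partial U_D=\psi_*\bigl(\zeta^nD\,\bar\partial\chi/\overline{\psi'}\bigr). \tag{4.4}$$
If there are no cusps, then $U_D=\phi^nD(\phi)$ on $L$ away from the corners.

**Case $\lambda_k<2$.** Near $z_k$ we have $g(z)\le C|z-z_k|^{1/\lambda_k}$. In the variable $x=x_k(z)$, the curve $L$ converges on bounded sets to $\partial K_{\lambda_k}$. Moreover,
$$ng(z)\to g_{\lambda_k}(x),\qquad x_k\bigl(\psi(\omega_ke^{w/n})\bigr)\to w^{\lambda_k}, \tag{4.5}$$
uniformly for bounded $x$ and for bounded $w$ in the sector of A.1.

**Case $\lambda_k=2$.** For small $s$ in a narrow double sector about the imaginary axis, there is a unique $s^*=-s(1+o(1))$ with $\Psi_k(s^*)=\Psi_k(s)$. The map $s\mapsto s^*$ is an analytic involution, and $ds^*/ds\to-1$ as $s\to0$. The point $z=z_k+\Psi_k(s)$ has no other preimage near $\omega_k$. Thus
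$$g(z)=\max\{\operatorname{Re}s,\ 0,\ \operatorname{Re}s^*\}. \tag{4.6}$$

For $s=i\theta$ the point $z$ lies on $L$, so $\operatorname{Re}s^*<0$. Its distance to the opposite arc is $|\Psi_k'(s^*)|\,|\operatorname{Re}s^*|\,(1+o(1))$. Since $|\Psi_k'(s^*)|\sim2|c_k\theta|$ and $|z-z_k|\sim|c_k|\theta^2$, A.2 yields
$$\operatorname{Re}(i\theta)^*=-b_k|\theta|^{q_k}(1+o(1)),\qquad\theta\to0. \tag{4.7}$$

## 5. Proofs of the asymptotic results

For a polynomial $P$ of degree at most $n$, put $\ell(P)=\lim_{z\to\infty}P(z)/\phi(z)^n$. Let $P_n=T_n/\|T_n\|$. Then
$$1/W_n=\ell(P_n)=\max\{|\ell(P)|:\deg P\le n,\ \|P\|\le1\}.$$
Set $A_n(\zeta)=\zeta^{-n}P_n(\psi(\zeta))$ and $B_n=1-A_n$. On $\overline\Delta$ we have $|A_n|\le1$, and hence $|B_n|^2\le2\operatorname{Re}B_n$. The mean value property gives
$$1-\frac1{W_n}=\frac1{2\pi}\int_0^{2\pi}\operatorname{Re}B_n(e^{i\theta})\,d\theta. \tag{5.1}$$

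The plan is as follows. Rescaling (5.1) at the corners gives the lower bound for $W_n$. For the upper bound, we paste functions from the classes $\mathcal E_{\lambda_k}$ into $\phi^n$ and correct the result to a polynomial. The error of the correction is absorbed by a polynomial whose modulus stays below $1$ by a known amount.

Fix an integer $M$ with $M\lambda_k\ge2$ for all $k$.

**Lemma 5.1.** *Let $\lambda=\lambda_k<2$, $R\ge1$ and $n\ge n_0(R)$. If $\xi\in K$ or $|x_k(\xi)|\le2R^\lambda$, there is a polynomial $Q_\xi$ of degree at most $n$, measurable in $\xi$, such that $Q_\xi(\xi)=1$ and*
$$|Q_\xi(z)|\le Ce^{-ng(\xi)}\left(\frac{R^\lambda+|x_k(\xi)|}{R^\lambda+|x_k(z)|}\right)^M,\qquad z\in K.$$

*Proof.* We have $g(\xi)\le C_1R/n$, and we may take $C_1\ge M$. Let $d=\lfloor n/(C_1R)\rfloor$, so that $dg(\xi)\le1$ and $Md\le n$. Fix $\beta$ with $e^\beta\ge2eV_0+2(V_0+1)$, and put $z_0=z_k+\Psi_k(\beta/d)$.

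By (4.2), $|F_d(z_0)|\ge2eV_0\ge2|F_d(y)|$ for every $y\in K\cup\{\xi\}$. Hence the polynomial
$$p(y)=\frac{1-F_d(y)/F_d(z_0)}{z_0-y}$$
satisfies $\frac12\le|(z_0-y)p(y)|\le\frac32$ at those points. Since $|x_k(z_0)|$ is comparable to $R^\lambda$, (4.3) shows that $(p(z)/p(\xi))^M$ obeys the required bound without the factor $e^{-ng(\xi)}$.

Let $j=n-Md$, so that $jg(\xi)\ge ng(\xi)-M$. If $jg(\xi)<\beta$, the missing factor is bounded below and we are done. Otherwise $|F_j(\xi)|\ge\frac12e^{jg(\xi)}$ by (4.2), and we multiply by $F_j(z)/F_j(\xi)$. ∎

Let $f$ be integrable with compact support, and let the $Q_\xi$ be polynomials of degree at most $n$, uniformly bounded on $K$, with $Q_\xi(\xi)=1$. Then
$$Y(z)=\frac1\pi\int\frac{f(\xi)\,Q_\xi(z)}{z-\xi}\,dA(\xi) \tag{5.2}$$
satisfies $\bar\partial Y=f$ and $Y(z)=O(z^{n-1})$ at $\infty$. It is continuous wherever $f$ is locally bounded. Consequently, if $\bar\partial U=f$ and $U=\phi^nD(\phi)$ near $\infty$, then $U-Y$ is a polynomial of degree at most $n$ with $\ell(U-Y)=D(\infty)$.

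**Lemma 5.2.** *Let $V$ be measurable on $Z$ with $|V|\le\Lambda(n\tau)^j$, where $j\in\{1,2\}$. Let $f=\psi_*(\zeta^nV\bar\partial\chi/\overline{\psi'})$. For large $n$, there is a solution $Y$ of $\bar\partial Y=f$ that is a finite sum of integrals (5.2) and satisfies*
$$|Y|\le C\Lambda(1+t)^{-2}\quad\text{on }L\setminus\{z_1,\dots,z_m\}.$$

*Proof.* Outside small neighborhoods of the $\omega_k$, we have $|\zeta|^n\le e^{-cn}$ on $Z$. There we take $Q_\xi=1$, and the contribution is at most $C\Lambda n^2e^{-cn}$. This suffices because $t\le\pi n$.

Near $\omega_k$, write $\xi=z_k+\Psi_k(s)$ and $v=n|s|$. The corresponding part of $|f|\,dA(\xi)$ is at most
$$C\Lambda v^je^{-cv}|s|^{\lambda_k-2}\,dA(s).$$
If $\lambda_k<2$, take $Q_\xi$ from Lemma 5.1 with $R=1$. If $\lambda_k=2$, take $Q_\xi=1$. In both cases, (4.1) and (4.3) give
$$\frac{|Q_\xi(z)|}{|z-\xi|}\le\frac{C(1+v)^{2M}}{|s|^{\lambda_k}(1+t_k)^2},\qquad z\in L.$$
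The lemma follows, since $t_k\ge t$ and $\int_0^\infty v^{j-1}e^{-cv}(1+v)^{2M}dv<\infty$. ∎

For fixed $a\ge0$ and large $n$, let $r=1-a/n$ and
$$D_{k,a}(\zeta)=\frac{1+r}2\cdot\frac{\zeta-\omega_k}{\zeta-r\omega_k},\qquad\text{so that}\qquad 1-D_{k,a}(\zeta)=\frac a{2n}\cdot\frac{\zeta+\omega_k}{\zeta-r\omega_k}. \tag{5.3}$$
On the unit circle, $1-|D_{k,a}|^2=|1-D_{k,a}|^2$. Moreover,
$$D_{k,a}(\infty)=1-\frac a{2n},\qquad D_{k,a}(\omega_ke^{w/n})\to\frac w{w+a},\qquad |D_{k,a}(\zeta)|\le\frac{Cn|\zeta-\omega_k|}{a+n|\zeta-\omega_k|}\ \text{ on }\Delta_\varepsilon. \tag{5.4}$$

**Lemma 5.3.** *There is an $R_0\ge1$ with the following property. For $R\ge R_0$ and large $n$, there is a polynomial $S_R$ of degree $n$ with $\ell(S_R)=(1-R/2n)^m$ such that, on $L$,*
$$\tfrac15(1+t/R)^{-2}-O(n^{-2})\le1-|S_R|\le C(1+t/R)^{-2},\qquad |S_R-\phi^n|\le C(1+t/R)^{-1}.$$

*Proof.* Let $D=\prod_kD_{k,R}$. By (5.3), on the unit circle,
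$$\tfrac14(1+t/R)^{-2}-O(n^{-2})\le1-|D|\le C(1+t/R)^{-2},\qquad|1-D|\le C(1+t/R)^{-1}.$$
By (5.4), $|D|\le Cn\tau/R$ on $Z$. Formula (4.4) and Lemma 5.2 give a polynomial $S_R=U_D-Y$ with $|Y|\le CR^{-1}(1+t)^{-2}$ on $L$. For large $R$, this error is at most $\frac1{20}(1+t/R)^{-2}$. ∎

In particular, Lemma 5.3 gives $W_n=1+O(1/n)$. In that lemma, and from here through the proof of Theorem 2.3, $L$ is assumed to have no cusps.

We write $\eta(\cdot)$ for positive functions tending to $0$ at infinity. They may change from line to line.

**Lemma 5.4.** *Let $E\in\mathcal E_\lambda$ with $J=J(E)<\infty$. Then, for large $|w|$ and $|x|$,*
$$\Bigl|A_E(w)-\frac w{w+2J}\Bigr|\le\frac{\eta(|w|)}{\operatorname{Re}w},\qquad\operatorname{Re}w>0, \tag{5.5}$$
$$|E(x)|\le\frac{\eta(|x|)}{|x|^{1/\lambda}}\Bigl(\frac{|x|}{\operatorname{dist}(x,\partial K_\lambda)}\Bigr)^3,\qquad x\in\operatorname{int}K_\lambda. \tag{5.6}$$
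*Moreover, $A_E(w)\to1$ as $w\to\infty$ in $\operatorname{Re}w\ge0$.*

*Proof.* The function $B=1-A_E$ is bounded, and $|B|^2\le2\operatorname{Re}B$. Hence
$$B(w)=\frac1\pi\int\frac{\operatorname{Re}B(iy)}{w-iy}\,dy .$$
No imaginary constant appears, because $\operatorname{Re}B(w)\to0$ as $w\to+\infty$. Now (5.5) follows by dominated convergence from
$$\Bigl|\frac1{w-iy}-\frac1w\Bigr|\le\frac{2\min\{|y|/|w|,1\}}{\operatorname{Re}w}.$$

For large $|y|$, $A_E$ is analytic and bounded by $e$ in the disk $|w-iy|<1$. So $\operatorname{Re}B(iy)$ is Lipschitz for large $|y|$. Being integrable, it tends to $0$. Then $B(iy)\to0$, and the Poisson formula gives the last assertion.

To prove (5.6), write $|x|=R^\lambda$ and $d=\operatorname{dist}(x,\partial K_\lambda)/|x|$. Fix an integer $N\ge4/\lambda$ and let
$$r(\xi)=(\xi/|x|)^N(1-\xi/|x|)^{-2N}.$$
This function is analytic on $K_\lambda$, and $|r(x)|\ge c$. Apply Cauchy's formula to $Er$ on $K_\lambda$, with the boundary parametrized by $\xi=(iy)^\lambda$. This gives
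$$E(x)=\frac1R\int e^{iy}A_E(iy)\,\mathcal K(y/R)\,dy,$$
where $\mathcal K\in C^2(\mathbb R)$ and $|\mathcal K^{(j)}(y)|\le Cd^{-3}\min\{|y|,|y|^{-2}\}$ for $j=0,1,2$.

Split $A_E=(1+\overline B)-2\operatorname{Re}B$. The second term contributes at most
$$\frac C{d^3R}\int\operatorname{Re}B(iy)\min\{|y|/R,1\}\,dy\le\frac{\eta(R)}{d^3R}.$$

For the first term, $e^{iy}(1+\overline{B(iy)})$ is the boundary value of $e^w(1+\overline{B(-\bar w)})$. This function is analytic for $\operatorname{Re}w<0$ and bounded by $3e^{\operatorname{Re}w}$. Its successive primitives, taken from $-\infty$, obey the same bound. Two integrations by parts therefore bound the first contribution by $Cd^{-3}R^{-2}$. ∎

**Lemma 5.5.** *Let $E_k\in\mathcal E_{\lambda_k}$ with $J_k=J(E_k)<\infty$, $1\le k\le m$. For every large $R$ and all $n\ge n_0(R)$, there is a polynomial $P_{n,R}$ of degree $n$ with $\|P_{n,R}\|\le1$ such that*
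$$\ell(P_{n,R})\ge1-\frac1n\Bigl(\sum_kJ_k+\eta(R)\Bigr)$$
*and*
$$|P_{n,R}(z)-\omega_k^nE_k(x_k(z))|\le\eta(R)\qquad\text{for }z\in L,\ |x_k(z)|\le R^{\lambda_k}.$$

*Proof.* Choose smooth functions $\chi_k$ on $\mathbb C$ such that:

- $\chi_k=1$ for $|x|\le1$ and $\chi_k=0$ for $|x|\ge2$;
- $0\le\chi_k\le1$ on $\partial K_{\lambda_k}$;
- $|\bar\partial\chi_k(x)|\le C\operatorname{dist}(x,\partial K_{\lambda_k})^3$.

To construct them, start from a real radial cutoff $\beta(|x|)$. Near a boundary ray $\arg x=\gamma$, replace it at $x=e^{i\gamma}(r+iy)$ by $\sum_{j\le3}\beta^{(j)}(r)(iy)^j/j!$. Then patch with an angular partition of unity.

Put $X_k(z)=\chi_k(x_k(z)/R^{\lambda_k})$ and $D=\prod_kD_{k,2J_k}$, and define
$$U=\Bigl(1-\sum_kX_k\Bigr)U_D+\sum_kX_k\,\omega_k^nE_k(x_k).$$
On $L$, we have $|U|\le1$ off the supports of the $X_k$. On these supports $t\le CR$, and $|U|\le1+o(1)$ because the rescaled curve tends to $\partial K_{\lambda_k}$. Also,
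$$\bar\partial U=\Bigl(1-\sum_kX_k\Bigr)\bar\partial U_D+\sum_k\bigl(\omega_k^nE_k(x_k)-U_D\bigr)\bar\partial X_k. \tag{5.7}$$

The first term of (5.7) has the form treated in Lemma 5.2, with $V$ bounded and vanishing for $n\tau\le cR$. Thus $|V|\le CR^{-2}(n\tau)^2$, and the corresponding solution is at most $CR^{-2}(1+t)^{-2}$ on $L$.

Consider the $k$th term of the sum, in the variable $x=x_k(\xi)$, and write $\lambda=\lambda_k$. It is supported in the annulus $R^\lambda\le|x|\le2R^\lambda$. Let $w=x^{1/\lambda}$ and $d=\operatorname{dist}(x,\partial K_\lambda)/R^\lambda$. By (4.5) and (5.4), $\omega_k^{-n}U_D$ converges uniformly on the annulus to
$$u(x)=\chi_\infty(w)\,e^w\frac w{w+2J_k}.$$
Here $0\le\chi_\infty\le1$, with $\chi_\infty=1$ on $\Omega_\lambda$ and $\chi_\infty=0$ outside a slightly larger sector.

In $\Omega_\lambda$ we have $\operatorname{Re}w\ge cRd$, so (5.5) gives
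$$e^{-g_\lambda}|E_k-u|\le\frac{\eta(R)}{Rd}.$$
In $K_\lambda$ we have $|u|\le Ce^{-cRd}$, so (5.6) gives
$$|E_k-u|\le\frac{\eta(R)}{Rd^3}+Ce^{-cRd}.$$
Since $|\bar\partial_xX_k|\le Cd^3R^{-\lambda}$, it follows that, for $n\ge n_0(R)$,
$$e^{-ng}\,\bigl|\omega_k^nE_k-U_D\bigr|\,|\bar\partial_xX_k|\le\eta(R)\,R^{-1-\lambda}.$$

Now use (5.2) with the kernels of Lemma 5.1. We have $\int_{|x|\le2R^\lambda}|x-x'|^{-1}dA(x)\le CR^\lambda$ for every $x'$. Together with (4.1), this bounds the resulting solution by $\eta(R)R^{-1}(1+t/R)^{-2}$ on $L$.

Subtracting all these solutions from $U$ gives a polynomial $P$ with $\ell(P)=\prod_k(1-J_k/n)$. For one function $\eta$ and all $n\ge n_0(R)$, both $|P-U|$ and $|P|-1$ are at most
$$\eta(R)R^{-1}(1+t/R)^{-2}\quad\text{on }L.$$

Let $\alpha=5\eta(R)/R$. By Lemma 5.3, the polynomial $(1-\alpha)P+\alpha S_R$ has norm at most $1+O(n^{-2})$. Its $\ell$-value is at least
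$$1-\frac1n\Bigl(\sum_kJ_k+\frac{5m}2\eta(R)\Bigr),$$
and it differs from $U$ on $L$ by at most $C\alpha$. Dividing by $1+O(n^{-2})$ gives $P_{n,R}$. ∎

***Proof of Theorem 2.2.*** Let
$$E_{n,k}(x)=\omega_k^{-n}P_n(z_k+c_kn^{-\lambda_k}x).$$
Since $|P_n|\le e^{ng}$, (4.5) shows that these functions form a normal family whose limits lie in $\mathcal E_{\lambda_k}$.

Take any subsequence along which $E_{n,k}\to E_k$ for all $k$. Along it, $A_n(\omega_ke^{w/n})\to A_{E_k}(w)$ uniformly on bounded subsets of $\operatorname{Re}w\ge0$. The integrand in (5.1) is nonnegative, so along this subsequence
$$\liminf n\Bigl(1-\frac1{W_n}\Bigr)\ge\sum_kJ(E_k)\ge\sum_k\kappa(\lambda_k). \tag{5.8}$$
The left side is finite by Lemma 5.3. Hence each $\kappa(\lambda_k)$ is finite.

Now apply Lemma 5.5 to nearly minimizing functions and let $R\to\infty$. This gives
$$\limsup_{n\to\infty} n\Bigl(1-\frac1{W_n}\Bigr)\le\sum_k\kappa(\lambda_k),$$
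and the theorem follows. Comparing with (5.8), we also see that *every limit function of $(E_{n,k})_n$ minimizes $J$ in $\mathcal E_{\lambda_k}$.* ∎

***Proof of Theorem 2.1.*** Let $L$ consist of two circular arcs meeting at two corners, both with exterior angle $\lambda\pi$. The preceding proof shows that $\kappa=\kappa(\lambda)$ is finite and attained.

If $\kappa=0$, a minimizer has $A_E\equiv1$, so $E(x)=\exp(x^{1/\lambda})$ on $\Omega_\lambda$. This extends to an entire function only if $1/\lambda$ is an integer. It is then bounded on $K_\lambda$ only if $\lambda=1$. Conversely, $J(e^x)=0$ when $\lambda=1$.

It remains to prove uniqueness. By the dual characterization of best uniform approximation [9], there is a probability measure $\sigma_n$ on $\{z\in L:|P_n(z)|=1\}$ such that $\int Q\overline{P_n}\,d\sigma_n=0$ whenever $\deg Q<n$. Hence, if $\deg Q\le n$ and $\ell(Q)$ is real,
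$$\int\bigl(1-|Q|^2+|Q-P_n|^2\bigr)d\sigma_n=2\int\bigl(1-\operatorname{Re}Q\overline{P_n}\bigr)d\sigma_n=2\bigl(1-\ell(Q)W_n\bigr). \tag{5.9}$$

*Step 1: the rescaled measures have a nonzero limit.* Put
$$\mathcal M_n(R)=n\int(1+t/R)^{-2}\,d\sigma_n .$$
For $Q=S_R$, Theorem 2.2 gives $n(1-\ell(S_R)W_n)\to R-2\kappa$. Since $1-\operatorname{Re}S_R\overline{P_n}\ge1-|S_R|$, Lemma 5.3 and (5.9) yield
$$\limsup_n\mathcal M_n(R)\le5R,\qquad R\ge R_0. \tag{5.10}$$

Identity (5.9) also gives $n\int|S_{R_0}-P_n|^2d\sigma_n\le2R_0+o(1)$. By Lemma 5.3,
$$1-|S_R|^2+|S_R-P_n|^2\le C(1+t/R)^{-2}+2|S_{R_0}-P_n|^2 .$$
Therefore $2(R-2\kappa)\le C\liminf_n\mathcal M_n(R)+4R_0$. Fix $R$ so large that $\liminf_n\mathcal M_n(R)>0$.

For $t\ge R'\ge R$ we have $(1+t/R)^{-2}\le4(R/R')^2(1+t/R')^{-2}$. By (5.10), the set $\{t\ge R'\}$ contributes at most $20R^2/R'+o(1)$ to $\mathcal M_n(R)$. Hence $\liminf_n n\sigma_n(\{t\le R'\})>0$ for large $R'$.

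We can therefore choose a corner $z_k$ and a subsequence with two properties. First, the images $\tilde\sigma_n$ of $n\sigma_n$ under $x_k$ converge vaguely to a measure $\sigma\ne0$. Second, $E_{n,k}$ converges to a minimizer $E$. Note that $|E|=1$ on $\operatorname{supp}\sigma$.

*Step 2: every minimizer $\tilde E$ equals $E$ on $\operatorname{supp}\sigma$.* Apply Lemma 5.5 with $\tilde E$ at both corners. By (5.9) and Theorem 2.2,
$$\limsup_n\ n\int|P_{n,R}-P_n|^2d\sigma_n\le2\eta(R).$$
Restrict the integral to a fixed disk in the variable $x_k$. Let $n\to\infty$, and then $R\to\infty$. This gives $\int|\tilde E-E|^2d\sigma=0$ on that disk.

*Step 3: $\tilde E=E$.* Define
$$H_n(x)=\int\frac{\overline{E_{n,k}(y)}}{x-y}\,d\tilde\sigma_n(y).$$
By orthogonality, the integral is unchanged if we insert a factor $Q(y)$ with $\deg Q\le n$ and $Q(x)=1$. Insert the polynomial of Lemma 5.1. For $R\ge R_0$, $|x|\le2R^\lambda$ and large $n$, we obtain
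$$e^{g_\lambda(x)}|H_n(x)|\le C\int\frac{d\mu_n(y)}{|x-y|},\qquad d\mu_n=(1+|y|/R^\lambda)^{-M}d\tilde\sigma_n .$$
By (4.1) and (5.10), $\limsup_n\mu_n(\mathbb C)\le CR$.

Thus $(H_n)$ is bounded in $L^{3/2}_{\rm loc}$. A weak limit $H$ satisfies
$$\bar\partial H=\pi\overline E\sigma\ne0,\qquad\int_{|x|\le2R^\lambda}e^{g_\lambda}|H|\,dA\le CR^{1+\lambda}\quad(R\ge R_0). \tag{5.11}$$

By Step 2, $\bar\partial[(\tilde E-E)H]=0$, so $(\tilde E-E)H$ is entire. Since $|\tilde E-E|\le2e^{g_\lambda}$, (5.11) shows that it is a polynomial.

On a disk $|x-R^\lambda|\le cR^\lambda$, (5.5) gives $|\tilde E-E|\le CR^{-1}e^{g_\lambda}$. By (5.11) and the mean value property, the polynomial is at most $CR^{-\lambda}$ in modulus at $x=R^\lambda$. It therefore vanishes identically. Since $H\ne0$ on a set of positive area, $\tilde E=E$. ∎

***Proof of Theorem 2.3.*** We have $\widehat T_n=W_nP_n$ and $W_n\to1$. Every limit of the normal family $(E_{n,k})_n$ is a minimizer, so it equals $E_{\lambda_k}$. This proves (a).

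By (a), (5.1) and Theorem 2.2,
$$\lim_{X\to\infty}\limsup_{n\to\infty}\ n\int_{t>X}\operatorname{Re}B_n\,d\theta=0,\qquad\frac n{2\pi}\operatorname{Re}B_n\,d\theta\overset{*}{\longrightarrow}\sum_k\kappa(\lambda_k)\delta_{\Theta_k}. \tag{5.12}$$

If $t=n\tau(\theta)$ exceeds a fixed constant, the disk $|\zeta-e^{i\theta}|\le1/n$ lies in $\Delta_\varepsilon$, and $|A_n|\le C$ on it. Hence $|dB_n/d\theta|\le Cn$ there. Combining this with (5.12) and $|B_n|^2\le2\operatorname{Re}B_n$ gives
$$\lim_{X\to\infty}\limsup_{n\to\infty}\ \sup_{t\ge X}|A_n(e^{i\theta})-1|=0 .$$

By the last assertion of Lemma 5.4, the product in (b) has the same property. Where $t_k\le X$, both $A_n(e^{i\theta})$ and that product equal $\mathcal A_{\lambda_k}(in(\theta-\Theta_k))+o(1)$. So their difference tends to $0$ uniformly on the unit circle. The maximum principle gives (b).

Since $B_n(\infty)$ is real, (5.12) gives, uniformly on closed subsets of $\Delta$,
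$$nB_n(\zeta)=\frac n{2\pi}\int_0^{2\pi}\frac{\zeta+e^{i\theta}}{\zeta-e^{i\theta}}\operatorname{Re}B_n\,d\theta\to\sum_k\kappa(\lambda_k)\frac{\zeta+\omega_k}{\zeta-\omega_k}.$$
As $\widehat T_n/\phi^n=W_n(1-B_n(\phi))$, this and Theorem 2.2 give (c).

For (d), let $r(\xi)=\prod_k(\xi-z_k)^N$, where $N\lambda_k\ge4$ for all $k$. Cauchy's formula for $rP_n$ gives
$$P_n(z)=\int_0^{2\pi}e^{in\theta}\bigl(1+\overline{B_n}-2\operatorname{Re}B_n\bigr)\,\mathcal K_z(\theta)\,d\theta .$$
For $z$ in a compact subset of $G$, the functions $\mathcal K_z$ are bounded in $C^2$ and vanish at every $\Theta_k$. The function $e^{in\theta}(1+\overline{B_n})$ is bounded and has only frequencies $\ge n$, so it contributes $O(n^{-2})$. The remaining term contributes $o(1/n)$ by (5.12). ∎

We turn to cusps. Near a cusp, the local model for $K$ is a strip. For $h>0$, let $\mathcal B_h$ be the class of entire functions satisfying
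$$|E(w)|\le\exp\max\{\operatorname{Re}w,\ 0,\ -h-\operatorname{Re}w\}.$$
For $X>0$ put
$$\beta_X(h)=\sup_{E\in\mathcal B_h}e^{-2X}|E(X)E(-h-X)|\le1 .$$
By normality, $\beta_X$ is upper semicontinuous.

**Lemma 5.6.** $\displaystyle\limsup_{X\to\infty}\beta_X(h)\le(1+e^{-h})^{-2}$.

*Proof.* Let $X\to\infty$ along a sequence, and let $E=E_X\in\mathcal B_h$ be arbitrary. With the Poisson kernel $\mathcal P(y)=X/(\pi(X^2+y^2))$,
$$e^{-X}E(X)=\int E(iy)e^{-iy}\mathcal P(y)\,dy,\qquad e^{-X}E(-h-X)=\int E(-h+iy)e^{iy}\mathcal P(y)\,dy .$$

Let $\pi_j$ be the integral of $\mathcal P$ over $|y-\pi j|<\pi/2$, and put
$$\tilde E(w)=\sum_{j\in\mathbb Z}(-1)^j\pi_jE(w+i\pi j)\in\mathcal B_h .$$
Since $\sum_j|\pi_{j+1}-\pi_j|\to0$, every subsequential limit of $\tilde E$ changes sign under $w\mapsto w+i\pi$. By the growth condition, such a limit has the form $\alpha_1e^w+\alpha_2e^{-h-w}$.

The kernel $\mathcal P$ differs by $o(1)$ in $L^1$ from the step function with values $\pi_j/\pi$. Hence, along the same subsequence,
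$$e^{-X}E(X)=\frac1\pi\int_{-\pi/2}^{\pi/2}\tilde E(iy)e^{-iy}dy+o(1)\to\alpha_1 .$$
In the same way, $e^{-X}E(-h-X)\to\alpha_2$.

The limit function is bounded by $1$ on the lines $\operatorname{Re}w=0$ and $\operatorname{Re}w=-h$. Thus $|\alpha_1|+e^{-h}|\alpha_2|\le1$ and $e^{-h}|\alpha_1|+|\alpha_2|\le1$. Adding these gives $|\alpha_1|+|\alpha_2|\le2/(1+e^{-h})$, and so $|\alpha_1\alpha_2|\le(1+e^{-h})^{-2}$. ∎

***Proof of Theorem 2.4.*** For each cusp put $N_k=(b_kn)^{1/q_k}$. Since $q_k>1$, we have $N_k=o(n)$.

*Lower bound.* Fix $X>0$. By subharmonicity,
$$\log W_n=-\log|A_n(\infty)|\ge\frac1{2\pi}\int_0^{2\pi}-\log|A_n(e^{X/n+i\theta})|\,d\theta, \tag{5.13}$$
and the integrand is nonnegative.

Fix a cusp $z_k$ and $y>0$. Put $\theta=y/N_k$, $h=y^{q_k}$ and $\theta'=-\operatorname{Im}(i\theta)^*$. The functions
$$f_n(w)=P_n\bigl(z_k+\Psi_k(i\theta+w/n)\bigr)$$
are analytic on disks that exhaust $\mathbb C$. Uniformly for bounded $w$, (4.7) gives
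$$(i\theta+w/n)^*=-i\theta'+\frac{-h-w+o(1)}n .$$

By (4.6), the $f_n$ form a normal family with limits in $\mathcal B_h$. Moreover,
$$|A_n(\omega_ke^{X/n+i\theta})|=e^{-X}|f_n(X)|,\qquad|A_n(\omega_ke^{X/n-i\theta'})|=e^{-X}|f_n(-h-X+o(1))| .$$
So the upper limit of the product of these two numbers is at most $\beta_X(y^{q_k})$.

Since $d\theta'/d\theta\to1$, we may pair the points $\Theta_k+\theta$ and $\Theta_k-\theta'$ in (5.13). Let $\mathcal I_{n,k}$ be the part of the right side of (5.13) coming from a small fixed neighborhood of $\Theta_k$. Fatou's lemma gives
$$\liminf_nN_k\,\mathcal I_{n,k}\ge\frac1{2\pi}\int_0^\infty-\log\beta_X(y^{q_k})\,dy .$$
By Lemma 5.6 and Fatou's lemma again, the lower limit of the right side as $X\to\infty$ is at least $I(q_k)$. Summing over the cusps proves the lower bound.

*Upper bound.* Fix $0<\vartheta<1$. Constants may now depend on $\vartheta$. For a cusp $z_k$, let $\Lambda_k(y)=\log(1+e^{-|y|^{q_k}})$.

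The function $(1+y^2)\Lambda_k(y)$ is a continuous function of $y^2/(1+y^2)\in[0,1]$. Approximate it by a polynomial in that variable and take partial fractions. This gives a real rational function $u_k$, with its only pole at $-1$ and with $u_k(\infty)=0$, such that
$$\frac\vartheta{1+y^2}\le\operatorname{Re}u_k(iy)-\Lambda_k(y)\le\frac{3\vartheta}{1+y^2}.$$

Put
$$\rho_k(v)=\frac v{v+\vartheta}\,e^{-u_k(v)}.$$
Then
$$|\rho_k(\pm iy)|\le\frac{e^{-\vartheta/(1+y^2)}}{1+e^{-|y|^{q_k}}}. \tag{5.14}$$
At infinity, $\rho_k(v)=1-\gamma_k/v+O(v^{-2})$, where
$$\gamma_k=\vartheta+\frac1\pi\int_{-\infty}^\infty\operatorname{Re}u_k(iy)\,dy\le2I(q_k)+4\vartheta .$$

Define
$$D(\zeta)=\prod_{\lambda_k=2}\rho_k\Bigl(2N_k\frac{\zeta-\omega_k}{\zeta+\omega_k}\Bigr)\prod_{\lambda_k<2}D_{k,R}(\zeta).$$
For large $n$, every factor is analytic and bounded by $C$ on $\Delta_\varepsilon$, and bounded by $1$ on the unit circle. A cusp factor is also at most $CN_k|\zeta-\omega_k|$ on $Z$. Since $N_k=o(n)$, we have $|D|\le Cn\tau/R$ on $Z$ for $n\ge n_0(R)$. Lemma 5.2 therefore gives a polynomial $P$ with $\ell(P)=D(\infty)$ and
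$$|P-U_D|\le CR^{-1}(1+t)^{-2}\quad\text{on }L. \tag{5.15}$$

We now estimate $U_D$ at $z\in L$. One preimage of $z$ is $\phi(z)$. If $z=z_k+\Psi_k(i\theta)$ lies in a small neighborhood of a cusp, a second preimage is $\omega_ke^{(i\theta)^*}$. Any other preimage in $\Delta_\varepsilon$ has modulus at most $1-c$, because $\psi$ is injective on the unit circle and locally injective away from the cusps. Such preimages contribute $O(e^{-cn})$.

Near a cusp, put $y=N_k\theta$. For bounded $y$, (4.7) and (5.14) give
$$|U_D|\le|\rho_k(iy)|+e^{-|y|^{q_k}}|\rho_k(-iy)|+o(1)\le e^{-\vartheta/(1+y^2)}+o(1).$$
For large $|y|$ and small $|\theta|$, they give
$$|U_D|\le e^{-\vartheta/(1+4y^2)}+Ce^{-|y|^{q_k}/2}+O(e^{-cn}).$$
Since $|y|\le t$, it follows that
$$|U_D|\le1-c(1+t)^{-2}+O(e^{-cn})$$
in a fixed neighborhood of each cusp. By (5.3), the same bound holds near the other corners. On the rest of $L$, we have $|U_D|\le1+O(e^{-cn})$ and $t\ge cn$.

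For a sufficiently large fixed $R$, (5.15) thus gives $\|P\|\le1+O(n^{-2})$. Consequently,
$$\log W_n\le-\log D(\infty)+O(n^{-2})\le\sum_{\lambda_k=2}\frac{I(q_k)+2\vartheta+o(1)}{N_k}+O\Bigl(\frac1n\Bigr).$$
Since $1/n=o(1/N_k)$ and $\vartheta$ is arbitrary, the theorem follows. ∎

## 6. Proof of the zero results

***Proof of Corollary 3.1.*** The convergence in (a) follows from Theorem 2.3(a) and Hurwitz's theorem.

Suppose that $E_\lambda$ has finitely many zeros. Being of finite order, it has the form $pe^q$ with $p$ and $q$ polynomials. By Lemma 5.4,
$$p(x)\exp\bigl(q(x)-x^{1/\lambda}\bigr)\to1\qquad\text{as }x\to+\infty .$$
This forces $1/\lambda$ to be an integer and $E_\lambda(x)=\exp(x^{1/\lambda})$. Then $\kappa(\lambda)=0$, so $\lambda=1$.

For (b), let $z\in\overline\Omega$ lie outside all the disks $|z-z_k|\le Xn^{-\lambda_k}$. For large $n$, we then have $n|1-\omega_k/\phi(z)|\ge cX^{1/\lambda_k}$ for every $k$. If $X$ is large, Lemma 5.4 shows that the product in Theorem 2.3(b) has modulus at least $1/2$. Hence $T_n(z)\ne0$ for large $n$. By (a), the disks contain a bounded number of zeros.

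For (c), take any points $e^{i\theta_n}\in\phi(\Gamma)$. The functions $w\mapsto A_n(e^{i\theta_n+w/n})$ are analytic on disks that exhaust $\mathbb C$, and they are locally uniformly bounded. By Theorem 2.3(b), they tend to $1$ for $\operatorname{Re}w\ge0$. By Vitali's theorem, they tend to $1$ locally uniformly in $\mathbb C$. Since $|\psi'|$ is bounded below near $\phi(\Gamma)$, for every $X$ and all large $n$ the polynomial $T_n$ has no zero within distance $X/n$ of $\Gamma$. ∎
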